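\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
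\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Sharp decay conditions for convergence to equilibrium\\ of nematic liquid crystal flows\\ with time-dependent boundary data and external force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the Ginzburg--Landau approximation of the Ericksen--Leslie system in 2D and 3D, with or without stretching terms, driven by a force $\bg(t)$ and a Dirichlet datum $\bh(t)$ for the director. Let $\sigma(t)$ measure the size of $\bg$, $\bh-\bh_\infty$ and $\bh_t$. We prove that every weak solution satisfying the energy inequality converges to a single equilibrium if $\sum_k(2^k\int_{2^k}^{2^{k+1}}\sigma^2dt)^{1/2}<\infty$. In particular, an integrable nonincreasing bound on $\sigma$ suffices. We also estimate the convergence rate. Examples with the Ginzburg--Landau potential show that the summability condition and the forcing term in the rate are optimal. Finally, we show that $\sigma\in L^1$ is not sufficient for general potentials that are analytic on the range of the solution. For these, the dyadic time windows cannot be replaced by windows of length $t^\beta$ with any fixed $\beta<1$.
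\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded domain with smooth boundary $\Gamma$. The velocity $\bv$, the pressure $P$ and the director $\bd\in\R^n$ of a nematic liquid crystal are governed by
\begin{align}
\bv_t+\bv\cdot\nabla\bv-\nu\Delta\bv+\nabla P&=-\nabla\cdot(\nabla\bd\odot\nabla\bd+\kappa_1\mu\otimes\bd-\kappa_2\bd\otimes\mu)+\bg(t),\label{1}\\
\nabla\cdot\bv&=0,\label{2}\\
\bd_t+\cT(\bv,\bd)&=\mu,\label{3}
\end{align}
in $\Omega\times\R^+$, where
\[
\mu=\Delta\bd-\bff(\bd),\qquad \cT(\bv,\bd)=\bv\cdot\nabla\bd-\kappa_1(\nabla\bv)\bd+\kappa_2(\nabla\bv)^{T}\bd .
\]
Here $\nu>0$, $\kappa_1,\kappa_2\in\R$, $(\nabla\bv)_{ij}=\partial_jv_i$ and $(\nabla\bd\odot\nabla\bd)_{ij}=\partial_i\bd\cdot\partial_j\bd$. The function $\bff=\nabla F$ comes from a potential, the main example being the Ginzburg--Landau potential $F(\bd)=(|\bd|^2-1)^2/(4\epsilon^2)$. We impose
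\begin{equation}\label{4}
\bv|_\Gamma=\mathbf0,\quad \bd|_\Gamma=\bh(t),\qquad (\bv,\bd)|_{t=0}=(\bv_0,\bd_0).
\end{equation}
For $\kappa_1=\kappa_2=0$ this is the model of Lin and Liu \cite{LL}. The choice $\kappa_1+\kappa_2=1$ accounts for the stretching and rotation of the molecules by the flow (see \cite{CR,WXL}). In that case no maximum principle is available for $\bd$.

In the autonomous case, convergence of a trajectory to one equilibrium was proved by Wu \cite{W} by means of the \L ojasiewicz--Simon inequality \cite{S}. Models with stretching were treated in \cite{WXL} with periodic conditions, and in \cite{PRS} for weak solutions with a Neumann condition on $\bd$. Time-dependent Dirichlet data were considered in \cite{B,CR,CGR}. The work closest to ours is that of Grasselli and Wu \cite{GW}. They take $\kappa_1=\kappa_2=0$ and $|\bd_0|,|\bh|\le1$, and they prove convergence \cite[Theorems 4.1 and 5.2]{GW} if, for some $\gamma>0$,
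\begin{equation}\label{GW}
\int_t^\infty\Big(\|\bh_t\|_{\bH^{1/2}(\Gamma)}+\|\bh_t\|^2_{\bH^{1/2}(\Gamma)}+\|\bg\|_{\bL^2}^2\Big)ds\le C(1+t)^{-1-\gamma}.
\end{equation}
Under further pointwise bounds they obtain algebraic rates with exponents less than $\gamma/2$. They leave the extension to models with stretching as an open problem \cite[Remark 2.1]{GW}. Power conditions like \eqref{GW} go back to Huang and Tak\'a\v c \cite{HT} and to Chill and Jendoubi \cite{CJ}. See also \cite{Hu}, the rate estimates for abstract equations in \cite{BH}, and \cite{HW} for density-dependent flows.

We ask how much decay is really needed. Set
\begin{equation}\label{sigma}
\sigma(t)=\|\bg(t)\|_{\bV^*}+\|\bh(t)-\bh_\infty\|_{\bH^{1/2}(\Gamma)}+\|\bh_t(t)\|_{\bH^{-1/2}(\Gamma)},
\end{equation}
where $\bV$ is the space of solenoidal fields in $\bH^1_0(\Omega)$. For $1\le q\le\infty$ let
\begin{equation}\label{N}
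N_q(\sigma)=\sum_k\Big(|I_k|\int_{I_k}\sigma^2dt\Big)^{1/2},\qquad
I_k=\begin{cases}[k^q,(k+1)^q],\ k\ge1,& q<\infty,\\ [2^k,2^{k+1}],\ k\ge0,&q=\infty.\end{cases}
\end{equation}
Thus $N_q(\sigma)$ is the $L^1$ norm of $\sigma$ after quadratic averaging over windows of length about $t^{1-1/q}$. Our results are as follows.
\begin{itemize}
\item If $N_\infty(\sigma)<\infty$, then every weak solution converges in $\bL^2\times\bH^1$ to one equilibrium (Theorem \ref{conv}). This holds for all $\kappa_1,\kappa_2$, in 2D and 3D, and without the bounds $|\bd_0|,|\bh|\le1$. It settles the convergence part of the problem posed in \cite{GW}. A finite $q$, determined by the \L ojasiewicz exponents, is also sufficient.
\item If $\sigma\le\rho$ for an integrable nonincreasing function $\rho$ with $\rho(t)\le C\rho(2t)$, then the rate is $\int_t^\infty\rho\,ds+t^{-\theta/(1-2\theta)}$, where $\theta$ is the exponent of the limit (Theorem \ref{rate}).
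\item For the Ginzburg--Landau potential, no nonsummable bound on the terms of $N_\infty(\sigma)$ implies convergence, and the term $\int_t^\infty\rho\,ds$ is attained (Theorems \ref{sharp} and \ref{sharprate}). In particular, a nonincreasing bound on $\sigma$ guarantees convergence in general \emph{if and only if} it is integrable.
\item It is natural to expect that $\sigma\in L^1\cap L^2$ should be enough. This is false in the class of potentials covered by our theorem. For each $q<\infty$ there is a potential, polynomial on a ball containing the range of $\bd$, and a nonconvergent solution with $N_q(\sigma)<\infty$ (Theorem \ref{counter}).
\end{itemize}
One case remains open. For the Ginzburg--Landau potential itself, we prove that $N_1(\sigma)<\infty$ suffices when the equilibria have exponent $1/2$. We do not know whether it suffices at more degenerate equilibria.

The proofs rest on three ideas. First, the energy lifted as in \cite{CGR,GW} obeys an inequality with an error that is linear in $\bh_t$. We evaluate the potential at a shifted director with fixed boundary values, which makes all errors quadratic in $\sigma$. Second, we apply the \L ojasiewicz--Simon inequality at just one time in each window. This gives a three-term inequality for the length of the trajectory and requires no regularity theory. Related arguments for autonomous problems, which use the inequality only on a subset of times or only for weak solutions, appear in \cite{CG,FS,GOPW,PRS}. Third, the last counterexample uses a polynomial for which gradient descent can be made to run through loops of size $r$ at a cost $O(r^3)$. Each loop produces a drift of order $r^2$ along a line of equilibria.

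Section \ref{s2} contains the energy estimates and Section \ref{s3} the estimate on time windows. Convergence and its rate are proved in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the examples. Weak solutions are constructed in the Appendix.

\section{Preliminaries: weak solutions and energy estimates}\label{s2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $\bL^2(\Omega)$, and $\bH$ for the closure of $\bV$ in $\bL^2(\Omega)$. The positive constants $c,C$ are independent of time. We always assume:
\begin{itemize}
\item[(A1)] $F\in C^\infty(\R^n)$, $F(\bd)\ge c|\bd|^4-C$, and $-CI\le D^2F(\bd)\le C(1+|\bd|^2)I$.
\item[(A2)] $\bg\in L^2_{loc}([0,\infty);\bV^*)$, $\bh\in L^\infty(0,\infty;\bH^{3/2}(\Gamma))$, $\bh_t\in L^2_{loc}([0,\infty);\bH^{-1/2}(\Gamma))$, and $\bh_\infty\in\bH^{3/2}(\Gamma)$.
\end{itemize}
Let $\bw(t)$ and $\bar\bh$ be the harmonic extensions of $\bh(t)-\bh_\infty$ and $\bh_\infty$. Harmonic extension is bounded from $\bH^{k-1/2}(\Gamma)$ to $\bH^k(\Omega)$ for $k=0,1,2$ (see \cite{LM}). Hence
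\begin{equation}\label{w}
\|\bw\|_{\bL^\infty}+\|\bw\|_{\bH^2}\le C,\qquad \|\bw\|_{\bH^1}+\|\bw_t\|\le C\sigma .
\end{equation}
The shifted director $\bu=\bd-\bw$ has the fixed trace $\bh_\infty$. We set
\[
E(\bu)=\frac12\|\nabla\bu\|^2+\int_\Omega F(\bu)\,dx,\qquad
\widehat\cE=\frac12\|\bv\|^2+\frac12\|\nabla\bu\|^2+\int_\Omega F(\bd)\,dx .
\]
Up to an additive constant, $\widehat\cE$ is the lifted energy of \cite{GW}. We shall use the Sobolev and Agmon estimates
\begin{equation}\label{sob}
\|\cT(\bv,\bd)\|_{\bL^{3/2}}\le C\|\nabla\bv\|\|\bd\|_{\bH^1},\qquad \|\bd\|^2_{\bL^\infty}\le C\|\bd\|_{\bH^1}\|\bd\|_{\bH^2}.
\end{equation}

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{1}--\eqref{4} is a pair such that, for every $T>0$,
\[
\bv\in C_w([0,T];\bH)\cap L^2(0,T;\bV),\qquad \bd\in C_w([0,T];\bH^1)\cap L^2(0,T;\bH^2),
\]
and the following hold. Conditions \eqref{4} are satisfied and \eqref{3} holds almost everywhere. For all $\xi\in\bV\cap\bH^2$,
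\begin{equation}\label{weak}
\frac d{dt}(\bv,\xi)+(\bv\cdot\nabla\bv,\xi)+\nu(\nabla\bv,\nabla\xi)+(\mu,\cT(\xi,\bd))=\langle\bg,\xi\rangle .
\end{equation}
For $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{equation}\label{EI}
\widehat\cE(t)+\int_s^t\big(\nu\|\nabla\bv\|^2+\|\mu\|^2\big)d\tau\le\widehat\cE(s)+\int_s^t\big(\langle\bg,\bv\rangle+(\mu+\bff(\bd),\bw_t)\big)d\tau .
\end{equation}
\end{definition}

Strong solutions satisfy \eqref{EI} with equality, as one sees by testing \eqref{1} with $\bv$ and \eqref{3} with $-\mu$. Our convergence proofs need \eqref{EI} only for large times. They therefore apply to the solutions of \cite{GW}, which are eventually strong.

\begin{proposition}\label{exist}
For all $\bv_0\in\bH$ and $\bd_0\in\bH^1(\Omega)$ with $\bd_0|_\Gamma=\bh(0)$, there exists a weak solution.
\end{proposition}

Existence results of this kind are known \cite{B,CR}. The Appendix gives a short proof that includes \eqref{EI}.

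\begin{lemma}\label{bound}
Every weak solution satisfies
\begin{equation}\label{H2}
\|\bd\|_{\bH^2}\le C(1+\|\mu\|+\|\nabla\bd\|)\quad\text{for a.e. }t.
\end{equation}
If $\sigma\in L^1(0,\infty)\cap L^2(0,\infty)$, then $\|\bv(t)\|+\|\bd(t)\|_{\bH^1}\le C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The function $\bd_E=\bar\bh+\bw$ is bounded in $\bH^2$, and $\bff(\bd)-\bff(\bd_E)$ vanishes on $\Gamma$. Since $D^2F\ge-CI$,
\[
(\bff(\bd),\Delta\bd)=(\bff(\bd_E),\Delta\bd)-(\nabla\bff(\bd)-\nabla\bff(\bd_E),\nabla\bd)\le C(1+\|\Delta\bd\|+\|\nabla\bd\|^2).
\]
Now \eqref{H2} follows from the identity
\begin{equation}\label{id}
\|\Delta\bd\|^2=(\mu+\bff(\bd),\Delta\bd)
\end{equation}
and elliptic regularity. Choose $C_0$ so that $\cY:=\widehat\cE+C_0\ge1+c(\|\bv\|^2+\|\bd\|^2_{\bH^1}+\|\bd\|^4_{\bL^4})$. By \eqref{sob} and \eqref{H2},
\[
\|\bff(\bd)\|\le C\big(1+\|\bd\|_{\bL^4}^2\|\bd\|_{\bL^\infty}\big)\le C\big(\cY+\cY^{3/4}\|\mu\|^{1/2}\big).
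\]
Young's inequality and $\sigma^{4/3}\le\sigma+\sigma^2$ give
\begin{equation}\label{gron}
\langle\bg,\bv\rangle+(\mu+\bff(\bd),\bw_t)\le\tfrac12\big(\nu\|\nabla\bv\|^2+\|\mu\|^2\big)+C(\sigma+\sigma^2)\cY .
\end{equation}
The uniform bound follows from \eqref{EI} and Gronwall's lemma.
\end{proof}

The last term of \eqref{EI} is linear in $\bw_t$, even at an equilibrium. To remove it we introduce
\[
\cE=\frac12\|\bv\|^2+E(\bu),\qquad \cD^2=\|\nabla\bv\|^2+\|\Delta\bu-\bff(\bu)\|^2 .
\]

\begin{lemma}\label{quad}
Let $\sigma\in L^1(0,\infty)\cap L^2(0,\infty)$. For almost every $s>0$ and all $t\ge s$,
\begin{equation}\label{Q}
\cE(t)+c\int_s^t\cD^2d\tau\le\cE(s)+C\int_s^t\sigma^2d\tau .
\end{equation}
Moreover,
\begin{equation}\label{speed}
\|\bd_t\|_{\bL^{3/2}}+\|\bu_t\|_{\bL^{3/2}}\le C(\cD+\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Put $\br=\bff(\bd)-\bff(\bu)$. Then $\Delta\bu-\bff(\bu)=\mu+\br$ and $|\br|\le C(1+|\bd|^2)|\bw|$. By Lemma \ref{bound}, \eqref{sob} and $\|\bd\|_{\bL^{12}}^2\le\|\bd\|_{\bL^6}\|\bd\|_{\bL^\infty}$,
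\begin{equation}\label{r}
\|\br\|\le C\|\bw\|_{\bH^1},\qquad \|\br\|_{\bL^3}\le C(1+\|\mu\|)^{1/2}\|\bw\|_{\bH^1}.
\end{equation}
The first bound, together with \eqref{3}, \eqref{w} and \eqref{sob}, gives \eqref{speed}.

On bounded time intervals we have $\bd_t,\bu_t\in L^2(\bL^{3/2})$ and, by interpolation, $\bd,\bu\in L^6(\bL^9)\cap C(\bL^4)$. In particular $\bff(\bd),\bff(\bu)\in L^2(\bL^3)$. Mollification in time therefore justifies the chain rule
\[
\frac d{dt}\int_\Omega\big(F(\bu)-F(\bd)\big)dx=-(\br,\bd_t)-(\bff(\bu),\bw_t).
\]
Add its integral to \eqref{EI} and use \eqref{3}. This replaces $\widehat\cE$ by $\cE$, and the integrand on the right becomes
\[
\langle\bg,\bv\rangle+(\mu+\br,\bw_t)-(\br,\mu)+(\br,\cT(\bv,\bd)).
\]
By \eqref{r}, and since $\|\bw\|_{\bH^1}$ is bounded,
\[
|(\br,\cT(\bv,\bd))|\le\frac\nu4\|\nabla\bv\|^2+C(1+\|\mu\|)\|\bw\|_{\bH^1}^2\le\frac\nu4\|\nabla\bv\|^2+\frac14\|\mu\|^2+C\sigma^2 .
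\]
The other three terms admit the same bound. Finally, $\|\mu+\br\|^2\le2\|\mu\|^2+C\sigma^2$, and \eqref{Q} follows.
\end{proof}

\section{The \L ojasiewicz--Simon inequality on time windows}\label{s3}

In this section and the next we fix a weak solution and assume:
\begin{itemize}
\item[(A3)] $\bd$ takes its values in a closed set $K\subset\R^n$, and $F$ is real analytic in a neighborhood of $K$.
\end{itemize}
For the Ginzburg--Landau potential one takes $K=\R^n$, so (A3) is no restriction. Let
\[
\cS=\{\psi\in\bH^2(\Omega):\ \Delta\psi=\bff(\psi),\ \psi|_\Gamma=\bh_\infty,\ \psi(\overline\Omega)\subset K\}.
\]
We use the following form of Simon's inequality \cite{S}; see also \cite{Ch,Hu}.

\begin{lemma}\label{LS}
For each $\psi\in\cS$ there exist $\theta\in(0,\frac12]$ and $C,\delta>0$ such that
\[
|E(\bu)-E(\psi)|^{1-\theta}\le C\|\Delta\bu-\bff(\bu)\|
\]
whenever $\bu\in\bH^2(\Omega)$, $\bu|_\Gamma=\bh_\infty$ and $\|\bu-\psi\|_{\bH^2}<\delta$.
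\end{lemma}

The abstract theorem applies because $\bH^2\subset C(\overline\Omega)$. Indeed, the gradient of $E(\psi+\cdot)$ is analytic from a neighborhood of $\mathbf0$ in $\bH^2\cap\bH_0^1$ to $\bL^2$, and its derivative is self-adjoint with compact resolvent. We call such a $\theta$ an \emph{exponent} at $\psi$. Every smaller positive number is then an exponent too.

We also need a compactness property. Suppose that $\bu_k\in\bH^2$ is bounded in $\bH^1$, has trace $\bh_\infty$, and satisfies $\|\Delta\bu_k-\bff(\bu_k)\|\to0$. Then $\bu_k$ is bounded in $\bH^2$, so a subsequence converges uniformly. Along it $\Delta\bu_k$ converges in $\bL^2$, and hence $\bu_k$ converges in $\bH^2$.

By (A1), $\bff(\psi)\cdot(\psi-\bar\bh)\ge F(\psi)-C-C|\psi|^2\ge-C$. Testing the stationary equation with $\psi-\bar\bh$ thus shows that $\cS$ is bounded in $\bH^1$. So $\cS$ is compact in $\bH^2$, and there is an exponent $\theta_*$ common to all its points.

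Now let $\sigma\in L^1\cap L^2$. From $\bw,\bw_t\in L^2(0,\infty;\bL^2)$ and \eqref{w} we get
\begin{equation}\label{wto0}
\|\bw(t)\|_{\bH^1}+\|\bw(t)\|_{\bL^\infty}\to0\quad\text{as }t\to\infty .
\end{equation}
Let $G$ be the set of times $s$ that are admissible in \eqref{Q}, with $\cD(s)<\infty$ and $\bd(s)$ valued in $K$. It has full measure. By \eqref{Q}, $\cD\in L^2(0,\infty)$, and $\cE(s)$ has a limit $E_\infty$ as $s\to\infty$ in $G$. Denote by $\cK$ the compact set of those $\psi\in\cS$ that have energy $E_\infty$ and are $\bL^2$-limit points of $\bu(t)$ as $t\to\infty$.

Consider consecutive intervals $I_k=[t_k,t_{k+1}]$ whose lengths satisfy $1\le\ell_k\le\ell_{k+1}\le\Lambda\ell_k$. Put
\[
a_k=\Big(\ell_k\int_{I_k}\cD^2dt\Big)^{1/2},\qquad b_k=\Big(\ell_k\int_{I_k}\sigma^2dt\Big)^{1/2},\qquad
\varepsilon_k=\begin{cases}\ell_k^{-\theta/(1-2\theta)},&\theta<\frac12,\\0,&\theta=\frac12.\end{cases}
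\]

\begin{proposition}\label{window}
The set $\cK$ is nonempty. Let $\theta$ be an exponent at all its points, and let $0<\eta<\Lambda^{-1/2}$. If $\theta=\frac12$, assume also that $\ell_k\ge L$ for large $k$, where $L$ is a constant that depends on the intervals only through $\Lambda$ and $\eta$. Then, for all large $k$,
\begin{align}
a_k&\le C\eta^k+C\sum_j\eta^{|j-k|}(b_j+\varepsilon_j),\label{ak}\\
\sup_{t\in I_k}\cE(t)-E_\infty&\le C(a_{k-1}+\varepsilon_{k-1}+b_{k-1}+b_k)^2.\label{Ek}
\end{align}
\end{proposition}

\begin{proof}
Choose $s_k\in I_k\cap G$ with $\cD(s_k)\le a_k/\ell_k$. Since $\cD\in L^2$ and $\ell_k\ge1$, we have $\cD(s_k)\to0$. So $\bu(s_k)$ is precompact in $\bH^2$, and by \eqref{wto0} its limit points lie in $\cK$.

Cover $\cK$ by finitely many of the balls given by Lemma \ref{LS}, and note that $\|\bv\|^2\le C\cD^2$. For large $k$ we obtain
\[
e_k:=|\cE(s_k)-E_\infty|\le C\cD(s_k)^{2p},\qquad p=\frac1{2(1-\theta)}\in\Big(\frac12,1\Big],
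\]
where $C$ is independent of the intervals. Thus, for any given $\delta>0$ and large $k$,
\begin{equation}\label{young}
(\ell_ke_k)^{1/2}\le C\ell_k^{1/2-p}a_k^p\le\delta a_k+C_\delta\varepsilon_k .
\end{equation}
If $\theta<\frac12$, the last step is Young's inequality, since $(p-\frac12)/(1-p)=\theta/(1-2\theta)$. If $\theta=\frac12$, it holds as soon as $\ell_k\ge(C/\delta)^2$.

Next apply \eqref{Q} on $[s_{k-1},s_{k+1}]$, which contains $I_k$. Neighboring lengths are comparable, so
\[
a_k\le C\big((\ell_{k-1}e_{k-1})^{1/2}+(\ell_{k+1}e_{k+1})^{1/2}+b_{k-1}+b_k+b_{k+1}\big).
\]
With $\delta$ small in \eqref{young}, this gives, for some $k_0$,
\begin{equation}\label{three}
a_j\le\frac\eta4(a_{j-1}+a_{j+1})+C\sum_{|i-j|\le1}(b_i+\varepsilon_i),\qquad j\ge k_0 .
\end{equation}
For $k\ge k_0$, the sum $S_k=\sum_{j\ge k_0}\eta^{|j-k|}a_j$ is finite because $a_j\le C\Lambda^{j/2}$. Multiply \eqref{three} by $\eta^{|j-k|}$ and sum over $j\ge k_0$. We find
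\[
S_k\le\tfrac12S_k+C\eta^k+C\sum_j\eta^{|j-k|}(b_j+\varepsilon_j),
\]
which proves \eqref{ak}. Estimate \eqref{Ek} follows from \eqref{young} and from \eqref{Q} on $[s_{k-1},t]$.
\end{proof}

\section{Long-time behavior in 2D and 3D}\label{s4}

\subsection{Convergence to equilibrium}

\begin{theorem}\label{conv}
Let $n=2,3$ and $\kappa_1,\kappa_2\in\R$, and let $(\bv,\bd)$ be a weak solution for which {\rm(A1)--(A3)} hold. Suppose that
\begin{equation}\label{dini}
N_\infty(\sigma)=\sum_{k\ge0}\Big(2^k\int_{2^k}^{2^{k+1}}\sigma^2dt\Big)^{1/2}<\infty .
\end{equation}
Then $\int_0^\infty(\|\nabla\bv\|+\|\bd_t\|_{\bL^{3/2}})\,dt<\infty$, and there exists $\bd_\infty\in\cS$ such that
\[
\lim_{t\to\infty}\big(\|\bv(t)\|+\|\bd(t)-\bd_\infty\|_{\bH^1}\big)=0 .
\]
Let $\theta_*$ be an exponent at all points of $\cS$. Then \eqref{dini} can be replaced by $N_q(\sigma)<\infty$ for any $q>(1-\theta_*)/\theta_*$. If $\theta_*=\frac12$, it can be replaced by $N_1(\sigma)<\infty$.
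\end{theorem}

\begin{proof}
Each of the hypotheses implies $\sigma\in L^1\cap L^2$. We apply Proposition \ref{window} with $\theta=\theta_*$.

If $q>1$, we use the intervals in \eqref{N}. Their lengths tend to infinity. The series $\sum\varepsilon_k$ converges: this is clear if $q=\infty$ or $\theta_*=\frac12$, and otherwise $\ell_k\sim qk^{q-1}$ and $(q-1)\theta_*>1-2\theta_*$. If $q=1$ and $\theta_*=\frac12$, we take $\Lambda=1$, $\eta=\frac12$ and $t_k=Lk$ with a large integer $L$. Then $\sum b_k\le\sqrt L\,N_1(\sigma)$.

In all cases \eqref{ak} gives $\sum a_k<\infty$. By the Cauchy--Schwarz inequality, $\int_{I_k}(\cD+\sigma)\,dt\le a_k+b_k$. Hence \eqref{speed} yields the asserted integrability. It also shows that $\bu(t)$ has a limit $\bd_\infty$ in $\bL^{3/2}$, with
\begin{equation}\label{tail}
\|\bu(t)-\bd_\infty\|_{\bL^{3/2}}\le C\sum_{j\ge k}(a_j+b_j),\qquad t\in I_k .
\end{equation}
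Necessarily $\cK=\{\bd_\infty\}$. The stationary equation and $D^2F\ge-CI$ give
\begin{align*}
E(\bu)-E_\infty&=\frac12\|\nabla(\bu-\bd_\infty)\|^2+\int_\Omega\big[F(\bu)-F(\bd_\infty)-\bff(\bd_\infty)\cdot(\bu-\bd_\infty)\big]dx\\
&\ge\frac14\|\nabla(\bu-\bd_\infty)\|^2-C\|\bu-\bd_\infty\|^2_{\bL^{3/2}},
\end{align*}
where we interpolated $\bL^2$ between $\bL^{3/2}$ and $\bH_0^1$. Together with \eqref{Ek} and \eqref{tail}, this shows that
\begin{equation}\label{final}
\|\bv(t)\|+\|\bu(t)-\bd_\infty\|_{\bH^1}\le C\varepsilon_{k-1}+C\sum_{j\ge k-1}(a_j+b_j),\qquad t\in I_k,
\end{equation}
for large $k$. Since $\bd=\bu+\bw$, the theorem follows from \eqref{wto0}.
\end{proof}

\begin{remark}
Condition \eqref{GW} implies $\int_t^\infty\sigma^2ds\le Ct^{-1-\gamma}$, so the terms in \eqref{dini} are $O(2^{-k\gamma/2})$. Condition \eqref{dini} also holds whenever $\sigma\le\rho$ with $\rho$ nonincreasing and integrable, since the terms are then at most $2^k\rho(2^k)$. An example is $\rho(t)=t^{-1}(\log t)^{-1-\delta}$ for large $t$, with $\delta>0$.
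\end{remark}

\begin{remark}
Let $n=2$ and $\kappa_1=\kappa_2=0$, and assume the regularity hypotheses of \cite[Theorem 2.1]{GW}. Then $\|\bv\|_{\bV}+\|\mu\|\to0$ by \cite[Proposition 4.1]{GW}, which does not use \eqref{GW}. Also $\bh(t)\to\bh_\infty$ in $\bH^{3/2}(\Gamma)$, by interpolation. By elliptic regularity, the convergence in Theorem \ref{conv} then takes place in $\bV\times\bH^2$, as in \cite{GW}.
\end{remark}

\subsection{Convergence rate}

We call $\rho:[1,\infty)\to(0,\infty)$ \emph{admissible} if it is nonincreasing and integrable, and $\rho(t)\le C\rho(2t)$.

\begin{theorem}\label{rate}
Assume {\rm(A1)--(A3)}, and let $\int_t^{2t}\sigma^2ds\le Ct\rho(t)^2$ for $t\ge1$, with $\rho$ admissible. Then \eqref{dini} holds. If $\theta$ is an exponent at the limit $\bd_\infty$, then for $t\ge1$
\[
\|\bv(t)\|+\|\bd(t)-\bd_\infty\|_{\bH^1}\le C\Big(\int_t^\infty\rho\,ds+t^{-\frac{\theta}{1-2\theta}}+\|\bh(t)-\bh_\infty\|_{\bH^{1/2}(\Gamma)}\Big).
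\]
The second term is omitted if $\theta=\frac12$. The third can be omitted if $\sigma\le C\rho$.
\end{theorem}

\begin{proof}
We use the dyadic intervals. Then $b_k\le C2^k\rho(2^k)$, which is summable. By Theorem \ref{conv}, $\cK=\{\bd_\infty\}$, so Proposition \ref{window} applies with the exponent $\theta$.

Put $\gamma_k=2^k\rho(2^k)+\varepsilon_k$. Choose $\eta$ so small that $2\eta\le\gamma_{k+1}/\gamma_k\le(2\eta)^{-1}$ for all $k$. Then $\eta^{|j-k|}\gamma_j\le2^{-|j-k|}\gamma_k$ and $\eta^k\le C\gamma_k$, so \eqref{ak} gives $a_k\le C\gamma_k$. For $t\in I_k$, the right-hand side of \eqref{final} is therefore at most
\[
C\sum_{j\ge k-1}\gamma_j\le C\Big(\int_t^\infty\rho\,ds+t^{-\frac\theta{1-2\theta}}\Big).
\]
It remains to add $\|\bw(t)\|_{\bH^1}$. The last assertion follows from $\rho(t)\le C\int_t^{2t}\rho\,ds$.
\end{proof}

\begin{remark}
Under \eqref{GW} we may take $\rho=t^{-1-\gamma/2}$. This gives the decay exponent $\min\{\gamma/2,\theta/(1-2\theta)\}$, including the endpoint $\gamma/2$ that is excluded in \cite[Theorem 4.2]{GW}. If $\bg=\mathbf0$, the hypotheses of that theorem give $\sigma\le Ct^{-1-\gamma}$. Our exponent is then $\min\{\gamma,\theta/(1-2\theta)\}$, whereas theirs is still less than $\gamma/2$. The exponent $\theta/(1-2\theta)$ is already optimal for certain autonomous heat equations \cite{HJK}.
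\end{remark}

\section{Optimality for the Ginzburg--Landau potential}\label{s5}

In this section $\Omega$ is the unit ball, $\kappa_1=\kappa_2=0$, $F(\bd)=4(|\bd|^2-1)^2$ and $\bh_\infty=\mathbf0$.

\begin{theorem}\label{sharp}
Let $\beta_k\ge0$ and $\sum_{k\ge0}\beta_k=\infty$. In each of the cases
\[
{\rm(a)}\ \ n\in\{2,3\},\ \bg\equiv\mathbf0;\qquad\qquad{\rm(b)}\ \ n=2,\ \bh\equiv\mathbf0,
\]
there are smooth data and a smooth solution with $|\bd|\le1$ such that
\begin{equation}\label{small}
\sigma(t)\le2^{-k}\min\{\beta_k,1\}\quad\text{for }2^k\le t\le2^{k+1},
\end{equation}
and $\bd(t)$ has no limit in $\bL^2(\Omega)$.
\end{theorem}

By \eqref{small}, the $k$th term of \eqref{dini} is at most $\beta_k$. If $\rho$ is nonincreasing and not integrable at infinity, the choice $\beta_k=2^k\rho(2^{k+1})$ gives $\sigma\le\rho$.

\begin{proof}
Fix a nonzero $\zeta_0\in C_c^\infty(1,2)$ with $0\le\zeta_0\le1$. For a small $\delta\in(0,1)$, set
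\begin{equation}\label{zeta}
\zeta(t)=\delta\sum_{k\ge0}\min\{\beta_k,1\}\,2^{-k}\zeta_0(2^{-k}t).
\end{equation}
All derivatives of $\zeta$ are bounded, $\zeta(t)\to0$, and $\int_0^\infty\zeta\,dt=\infty$. In both cases we shall have $\sigma\le C(\zeta+|\zeta'|+|\zeta''|)$ with $C$ independent of $\delta$. This implies \eqref{small} for small $\delta$.

\medskip
\textbf{Case (a).} If $\bd$ depends only on $|x|$ and $t$, then $\nabla\cdot(\nabla\bd\odot\nabla\bd)$ is a gradient. So $\bv=\mathbf0$ and any radial solution of
\[
\bd_t=\Delta\bd+16(1-|\bd|^2)\bd
\]
solve \eqref{1}--\eqref{3}. The first Dirichlet eigenvalue of $\Omega$ is at most $\pi^2<16$. Hence there is a radial solution $0<\psi\le1$ of $\Delta\psi+16(1-\psi^2)\psi=0$ that vanishes on $\Gamma$.

Choose powers of two $1=T_1<T_2<\cdots$ with $\int_{T_j}^{T_{j+1}-1}\zeta\,dt\ge j$. Take $\bd_0=\psi\be_1$ and $\bh=\mathbf0$ on $[0,1]$. On $[T_j,T_{j+1}]$ take $\bh=\zeta\be_1$ for odd $j$, and $\bh=\zeta\be_2$ for even $j$. By the maximum principle, $|\bd|\le1$. The components $d_1,d_2$ are nonnegative solutions of
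\begin{equation}\label{lin}
y_t=\Delta y+c(x,t)y,\qquad c=16(1-|\bd|^2)\in[0,16],
\end{equation}
and $d_3=0$ if $n=3$. Since $|\bd|\le d_1+d_2$, the sum $d_1+d_2$ is a supersolution of $y_t=\Delta y+16(1-y^2)y$. Therefore
\begin{equation}\label{lower}
d_1+d_2\ge\psi .
\end{equation}

Let $j$ be odd. For each integer $i\in[T_j,T_{j+1}-2]$, let $y_i$ solve \eqref{lin} with boundary values $\zeta\mathbf1_{[i,i+1]}$ and with $y_i=0$ for $t\le i$. Then $d_1\ge\sum_iy_i$. Let $U(t)=e^{t\Delta}1$, where $\Delta$ is the Dirichlet Laplacian. The function $-U_t$ is a positive solution of the heat equation. By Hopf's lemma, $-U_t\ge c\,(1-|x|)$ for $1\le t\le2$. As the coefficient in \eqref{lin} is nonnegative, Duhamel's formula gives
\[
y_i(i+2)\ge\int_i^{i+1}\zeta(s)\,(-U_t)(i+2-s)\,ds\ge c\,(1-|x|)\int_i^{i+1}\zeta\,ds .
\]
On the other hand, $d_2$ vanishes on $\Gamma\times[T_j,T_{j+1}]$, so $d_2(i+2)\le e^{32}U(2)\le C(1-|x|)$. By comparison, $y_i\ge c\,d_2\int_i^{i+1}\zeta\,ds$ on $[i+2,T_{j+1}]$. Summing over $i$, we get
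\[
1\ge d_1(T_{j+1})\ge c\,j\,d_2(T_{j+1}).
\]
In the same way $d_1(T_{j+1})\le C/j$ for even $j$. A limit of $\bd(t)$ would therefore be zero, contrary to \eqref{lower}.

\medskip
\textbf{Case (b).} Identify $\R^2$ with $\mathbb C$ and write $x=re^{i\vartheta}$. We look for a solution
\[
\bd=r\,y(r,t)\,e^{i(\vartheta+\phi(r,t))},\qquad \bv=\omega(r,t)\,x^\perp,
\]
with the prescribed phase
\[
\phi=\alpha(t)+\zeta(t)\chi(r),\qquad\alpha(t)=\int_0^t\zeta\,ds,\qquad\chi=\frac{(1-r^2)^2}{24}.
\]
Equation \eqref{3} is equivalent to the pair
\begin{align}
y_t&=y_{rr}+\frac3ry_r+\big(16-\zeta^2\chi_r^2-16r^2y^2\big)y,\label{y}\\
\omega&=\phi_{rr}+\frac1r\phi_r+2\phi_r\frac{(ry)_r}{ry}-\phi_t.\label{om}
\end{align}
We view \eqref{y} as a radial equation in the unit ball of $\R^4$, with $y=0$ on the boundary. The first eigenvalue of this ball is $j_{1,1}^2<15$. Let $\varphi_1>0$ be a corresponding eigenfunction.

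Minimizing $E$ among the maps $r\,y(r)e^{i\vartheta}$ that vanish on $\Gamma$ gives a positive stationary solution $y_0$ of \eqref{y} for $\zeta=0$, with $ry_0\le1$. Let $y$ solve \eqref{y} with $y(0)=y_0$. Then $y_0$ is a supersolution. Since $\zeta^2\chi_r^2\le1/36$, a small multiple of $\varphi_1$ is a subsolution. Thus $c\varphi_1\le y\le y_0$. The solution is stationary for $t\le1$, so the Schauder estimates bound all its derivatives uniformly in time. It follows that $\hat y=y/(1-r^2)$ has bounded derivatives of all orders and satisfies $\hat y\ge c$.

Now define $\omega$ by \eqref{om}. A computation gives
\[
\omega=-\frac{1-r^2}{3}\Big(5+\frac{r\hat y_r}{\hat y}\Big)\zeta-\chi\zeta'.
\]
Hence $\bv$ is smooth, solenoidal and zero on $\Gamma$.

Modulo gradients, the elastic term in \eqref{1} is $-(\nabla\bd)^T\mu$, where $\mu=(y_t/y+i(\phi_t+\omega))\bd$. The radial parts of $(\nabla\bd)^T\mu$ and $\bv\cdot\nabla\bv$ do not depend on $\vartheta$, so they are gradients. The angular part of $(\nabla\bd)^T\mu$ is $y^2(\phi_t+\omega)x^\perp$, and that of $\bv\cdot\nabla\bv$ is zero. Therefore \eqref{1} holds with
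\[
\bg=\bv_t-\nu\Delta\bv+y^2(\phi_t+\omega)x^\perp,\qquad|\bg|\le C(\zeta+|\zeta'|+|\zeta''|).
\]
Finally,
\begin{equation}\label{mom}
M(t):=\int_\Omega\bd\,\bar x\,dx=e^{i\alpha(t)}\big(M_0(t)+O(\zeta(t))\big),\qquad M_0(t)=\int_\Omega r^2y\,dx\ge c .
\end{equation}
Since $\alpha(t)\to\infty$ and $\zeta(t)\to0$, the function $M(t)$ has no limit.
\end{proof}

\begin{theorem}\label{sharprate}
Let $n=2$ and $\bh\equiv\mathbf0$. For every admissible $\rho$ there is a smooth solution with $\sigma\le\rho$ such that $\|\bd(t)-\bd_\infty\|\ge c\int_t^\infty\rho\,ds$ for all large $t$.
\end{theorem}

\begin{proof}
Use the construction of case (b) with $\beta_k=2^k\rho(2^{k+1})$, which is now summable. Then $\sigma\le\rho$, and $\bd_\infty$ exists by Theorem \ref{conv}. The angle $\alpha(t)$ tends to a finite limit $\alpha_\infty$. By admissibility,
\[
\alpha_\infty-\alpha(t)\ge c\int_t^\infty\rho\,ds,\qquad\zeta(t)\le C\rho(t)\le\frac Ct\int_t^\infty\rho\,ds .
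\]
By \eqref{mom}, $e^{-i\alpha_\infty}M(\infty)$ is real. So, for large $t$,
\[
C\|\bd(t)-\bd_\infty\|\ge\big|\mathrm{Im}\big(e^{-i\alpha_\infty}M(t)\big)\big|\ge c(\alpha_\infty-\alpha(t))-C\zeta(t),
\]
and the claim follows.
\end{proof}

\section{Nonconvergence with integrable data}\label{s6}

Nonconvergent solutions are known for autonomous heat equations with smooth, nonanalytic nonlinearities \cite{PS}. The next example is of a different kind, since its potential is polynomial on a ball containing the range of the solution.

\begin{theorem}\label{counter}
Let $\Omega$ be the unit ball of $\R^3$, $\kappa_1=\kappa_2=0$, $\bg\equiv\mathbf0$ and $\bh_\infty=\mathbf0$. For every $q\in[1,\infty)$ there exist a potential $F$, a smooth boundary datum $\bh$ and a classical solution $(\mathbf0,\bd)$ with the following properties:
\begin{itemize}
\item[\rm(i)] $F$ is a polynomial on $\{|\bd|\le\frac34\}$ and is the Ginzburg--Landau potential on $\{|\bd|\ge1\}$. Moreover $|\bd|\le\frac12$, and {\rm(A1)--(A3)} hold.
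\item[\rm(ii)] $N_q(\sigma)<\infty$. In particular, $\sigma\in L^1(0,\infty)\cap L^2(0,\infty)$.
\item[\rm(iii)] $\bd(t)$ has no limit in $\bL^2(\Omega)$.
\end{itemize}
\end{theorem}

Fix an integer $m\ge\max\{15,6q\}$. For $\ba=(a_1,a_2,a_3)\in\R^3$, define
\[
V(\ba)=a_2^m-4a_1^2a_2^{m-6}+2a_1^4a_2^{m-12}+\tfrac12a_3\big(3a_1^5a_2^{m-15}-5a_1^3a_2^{m-9}\big).
\]
We first construct a nonconvergent sequence of gradient steps for $V$ with summable errors.

\begin{lemma}\label{orbit}
For every large $j_0$ there is a sequence $(\bp_i)_{i\ge0}$ whose steps $i\to i+1$ are divided into consecutive stages $j=j_0,j_0+1,\dots$ as follows. Put $r=2^{-j}$ and $\be_i=\bp_{i+1}-\bp_i+\nabla V(\bp_i)$. In stage $j$, with $C$ depending only on $m$:
\begin{itemize}
\item[\rm(a)] $|p_{i,1}|\le125r^3$, $|p_{i,2}|\le5r$ and $|p_{i,3}|\le\frac13$;
\item[\rm(b)] there are at most $Cr^{-m}$ steps;
\item[\rm(c)] $|\be_i|\le Cr^{m+1}$, except on at most $Cr^{-2}$ blocks of $r^{6-m}$ consecutive steps, where $|\be_i|\le Cr^{m-3}$;
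\item[\rm(d)] the last point satisfies $(-1)^jp_{i,3}\ge\frac14$.
\end{itemize}
\end{lemma}

\begin{proof}
Write points as $(\xi y^3,y,z)$ with $y>0$. Then $V=y^m(A(\xi)+zB(\xi))$, where
\[
A(\xi)=1-4\xi^2+2\xi^4,\qquad B(\xi)=\tfrac12(3\xi^5-5\xi^3).
\]
Both $A'$ and $B'$ vanish at $\xi=0,\pm1$. Hence
\begin{equation}\label{grad}
-\nabla V=\begin{cases}(0,\,-my^{m-1},\,0),&\xi=0,\\ (0,\,my^{m-1}(1\pm z),\,\pm y^m),&\xi=\pm1.\end{cases}
\end{equation}
Start from $\xi=z=0$ and $y=2^{1-j_0}$. In stage $j$ put $\varsigma=(-1)^j$ and repeat the following cycle.
\begin{enumerate}
\item Keep $\xi=0$ and $z$ fixed. Iterate $y\mapsto y-my^{m-1}$ until $y\le r$.
\item Keep $y$ and $z$ fixed. Move $\xi$ from $0$ to $\varsigma$ in $r^{6-m}$ equal steps.
\item Keep $\xi=\varsigma$. Iterate $(y,z)\mapsto\big(y+my^{m-1}(1+\varsigma z),\,z+\varsigma y^m\big)$ until $y\ge2r$.
\item Keep $y$ and $z$ fixed. Move $\xi$ back to $0$ in $r^{6-m}$ equal steps.
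\end{enumerate}
The stage ends with the first cycle after which $\varsigma z\ge\frac14$.

Let $j_0$ be large, and suppose that a cycle starts with $2r\le y\le5r$ and $|z|\le\frac14+O(r^2)$. Each step in parts 1 and 3 changes $y$ by an amount comparable to $r^{m-1}$. So each of these parts has a number of steps comparable to $r^{2-m}$. Throughout the cycle $r/2\le y\le5r$, and at its end $2r\le y\le\frac52r$. The quantity $\varsigma z$ increases by an amount comparable to $r^mr^{2-m}=r^2$. The starting conditions are thus reproduced, also at a change of stage, and a stage has at most $Cr^{-2}$ cycles. This proves (a), (b) and (d).

By \eqref{grad}, $\be_i=\mathbf0$ in part 1. In part 3 only the first component of $\be_i$ is nonzero. It is the increment of $\varsigma y^3$, which is $O(r^{m+1})$. In parts 2 and 4, both $\bp_{i+1}-\bp_i$ and $\nabla V(\bp_i)$ are $O(r^{m-3})$. This proves (c).
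\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We use the boundary datum to make the first eigenmode of $\bd$ follow the sequence $\bp_i$.

\medskip
\textbf{Step 1. The potential.} Let $\varphi(x)=\sin(\pi|x|)/(\pi|x|)$. This is the first Dirichlet eigenfunction, with eigenvalue $\pi^2$, and $0\le\varphi\le1$. For $\R^3$-valued functions $\mathbf y$ put
\[
\Pi\mathbf y=\frac{\int_\Omega\mathbf y\varphi\,dx}{\int_\Omega\varphi^2dx}\in\R^3,\qquad\Pi^\perp\mathbf y=\mathbf y-(\Pi\mathbf y)\varphi .
\]
The Dirichlet semigroup $S(t)=e^{t(\Delta+\pi^2)}$ fixes $\varphi$, commutes with $\Pi^\perp$ and is uniformly bounded on $\bL^\infty$. By the spectral gap and smoothing, we can fix $\tau\ge1$ such that
\begin{equation}\label{gap}
\|S(\tau)\Pi^\perp\mathbf y\|_{\bL^\infty}\le2^{-m}\|\Pi^\perp\mathbf y\|_{\bL^\infty}.
\end{equation}
Write $V=\sum_lV_l$ with $V_l$ homogeneous of degree $l$, and define
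\[
W=\sum_l\frac{\int_\Omega\varphi^2dx}{\tau\int_\Omega\varphi^ldx}\,V_l .
\]
Then
\begin{equation}\label{avg}
\tau\,\Pi\big(\nabla W(\ba\varphi)\big)=\nabla V(\ba)\qquad\text{for all }\ba\in\R^3.
\end{equation}
Each monomial of $V$ or $W$ has the form $a_1^la_2^{m-3l}$ or $a_1^la_2^{m-3l}a_3$. Consequently, on the box $Q_r=\{|a_1|\le126r^3,\ |a_2|\le6r,\ |a_3|\le\frac25\}$ with $r\le1$,
\begin{equation}\label{flat}
|\nabla V|+|\nabla W|\le Cr^{m-3},\qquad|D^2W|\le Cr^{m-6}.
\end{equation}
For small $r$, this box lies in $\{|\ba|\le\frac12\}$.

Let $F$ be a smooth function equal to $-\frac{\pi^2}2|\bd|^2+W(\bd)$ for $|\bd|\le\frac34$, and to the Ginzburg--Landau potential for $|\bd|\ge1$. As in Section \ref{s5}, radial solutions of $\bd_t=\Delta\bd-\bff(\bd)$ solve the full system with $\bv=\mathbf0$. They exist globally by the maximum principle.

\medskip
\textbf{Step 2. The boundary datum.} Take $\zeta\in C_c^\infty(0,\tau)$ with positive integral. Let $Y$ solve $Y_t=\Delta Y+\pi^2Y$ with $Y(0)=0$ and $Y|_\Gamma=\zeta$. By Green's formula, $\int_\Omega Y(\tau)\varphi\,dx$ is a positive multiple of $\int\zeta\,dt$. We normalize $\zeta$ so that it equals $\int_\Omega\varphi^2dx$.

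Let $\bd(0)=\bp_0\varphi$. Given $\bd^i=\bd(i\tau)$, define
\[
\delta_i=\bp_i-\Pi\bd^i,\qquad\bc_i=\be_i+\delta_i,\qquad\bh(t)=\bc_i\,\zeta(t-i\tau)\ \text{ on }J_i=[i\tau,(i+1)\tau].
\]
As long as $|\bd|\le\frac34$, we have for $0\le t\le\tau$
\begin{equation}\label{duh}
\bd(i\tau+t)=S(t)\bd^i+\bc_iY(t)-\int_0^tS(t-s)\nabla W(\bd(i\tau+s))\,ds .
\end{equation}
Let $r_i=2^{-j}$ if step $i$ belongs to stage $j$. We claim that, for a suitable $M$ and all large $j_0$,
\begin{equation}\label{ind}
|\delta_i|\le r_i^{m+1},\qquad\|\Pi^\perp\bd^i\|_{\bL^\infty}\le Mr_i^{m-3}\qquad\text{for all }i\ge0 .
\end{equation}
In what follows, $C$ and $C_1$ do not depend on $M$ or $j_0$.

The claim is trivial for $i=0$. Assume it for some $i$ and write $r=r_i$. Then $|\bc_i|\le Cr^{m-3}$. As long as $\bd$ takes its values in $Q_r$, \eqref{duh} and \eqref{flat} give
\begin{equation}\label{close}
\|\bd(t)-\bp_i\varphi\|_{\bL^\infty}\le C(1+M)r^{m-3},\qquad t\in J_i .
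\end{equation}
For large $j_0$ the right-hand side is less than $r^3$. By Lemma \ref{orbit}(a) and continuity, $\bd$ stays in $Q_r$ throughout $J_i$.

Apply $\Pi$ to \eqref{duh} at $t=\tau$. Since $\bc_i=\bp_{i+1}-\Pi\bd^i+\nabla V(\bp_i)$, identity \eqref{avg} yields
\[
\delta_{i+1}=\int_{J_i}\Pi\big(\nabla W(\bd)-\nabla W(\bp_i\varphi)\big)dt .
\]
By \eqref{flat} and \eqref{close}, $|\delta_{i+1}|\le C(1+M)r^{2m-9}$. This is at most $(r/2)^{m+1}$ for large $j_0$, because $2m-9>m+1$.

Next apply $\Pi^\perp$ to \eqref{duh}. By \eqref{gap} and \eqref{flat},
\[
\|\Pi^\perp\bd^{i+1}\|_{\bL^\infty}\le(2^{-m}M+C_1)r^{m-3}.
\]
Fix $M=2^mC_1$, and then fix $j_0$. The last bound is at most $M(r/2)^{m-3}$. Since $r_{i+1}\ge r/2$, this proves \eqref{ind} for $i+1$. In particular $|\bd|\le\frac12$ for all times, and (i) holds.

\medskip
\textbf{Step 3. Conclusion.} By \eqref{ind} and Lemma \ref{orbit}(d), the third component of $\Pi\bd^i$ has upper limit at least $\frac14$ and lower limit at most $-\frac14$. This proves (iii).

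Let $T^j$ be the time interval of stage $j$, and let $r=2^{-j}$. By Lemma \ref{orbit}(b), $T^j\subset[0,Cr^{-m}]$. So every window $I_k=[k^q,(k+1)^q]$ that meets $T^j$ has length at most $Cr^{-m(1-1/q)}\le Cr^{6-m}$. For an interval $J\subset T^j$, it follows that
\[
N_q(\mathbf1_J)\le\sum_{I_k\cap J\ne\emptyset}|I_k|\le|J|+Cr^{6-m}.
\]
On $J_i$ we have $\sigma\le C|\bc_i|\le C(|\be_i|+r_i^{m+1})$. The functional $N_q$ is monotone and subadditive. Hence Lemma \ref{orbit}(c) gives
\[
N_q(\sigma\mathbf1_{T^j})\le Cr^{m+1}r^{-m}+Cr^{-2}\,r^{m-3}\,r^{6-m}\le C2^{-j}.
\]
Summing over $j$ proves (ii).
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $P_N$ be the $\bL^2$-projection onto the first $N$ Dirichlet eigenfunctions of $-\Delta$. We seek $\bv_N$ in the span of the first $N$ Stokes eigenfunctions, and $\bu_N$ with $\bu_N-\bar\bh$ in the range of $P_N$. Set
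\[
\bd_N=\bu_N+\bw,\qquad\mu_N=\Delta\bu_N-P_N\bff(\bd_N).
\]
We require \eqref{weak} for $(\bv_N,\bd_N,\mu_N)$ and all $\xi$ in the span of those Stokes eigenfunctions, together with
\[
\partial_t\bu_N+P_N\big(\cT(\bv_N,\bd_N)+\bw_t\big)=\mu_N .
\]
The initial values of $\bv_N$ and $\bu_N-\bar\bh$ are the projections of $\bv_0$ and $\bd_0-\bw(0)-\bar\bh$.

Test the two equations with $\bv_N$ and $-\mu_N$. The terms containing $\cT$ cancel, and we obtain \eqref{EI} with equality for $(\bv_N,\bd_N,\mu_N)$. Identity \eqref{id} also holds, since $\Delta\bd_N$ lies in the range of $P_N$. Hence \eqref{H2} and \eqref{gron} hold uniformly in $N$. The approximations are therefore global. On each interval $(0,T)$ they are bounded as follows:
\[
\bv_N\ \text{in }L^\infty(\bH)\cap L^2(\bV),\qquad\bd_N\ \text{in }L^\infty(\bH^1)\cap L^2(\bH^2),\qquad\mu_N\ \text{in }L^2(\bL^2).
\]
We have $\bL^{3/2}\subset\bH^{-1}$ and $\|\cT(\xi,\bd)\|\le C\|\xi\|_{\bH^2}\|\bd\|_{\bH^1}$. So $\partial_t\bu_N$ is bounded in $L^2(\bH^{-1})$, and $\partial_t\bv_N$ is bounded in $L^2((\bV\cap\bH^2)^*)$.

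By the Aubin--Lions lemma and a diagonal argument, a subsequence of $(\bv_N,\bd_N)$ converges strongly in $L^2(0,T;\bH\times\bH^1)$ for all $T$. It also converges weakly in $\bH\times\bH^1$ at every time. Moreover, $\bff(\bd_N)\rightharpoonup\bff(\bd)$ and $\mu_N\rightharpoonup\mu$ in $L^2(\bL^2)$, while $\cT(\xi,\bd_N)\to\cT(\xi,\bd)$ in $L^2(\bL^2)$ for $\xi\in\bH^2$. These convergences let us pass to the limit in both equations and in the last integral of \eqref{EI}.

Along a further subsequence, $\widehat\cE_N(s)\to\widehat\cE(s)$ for $s=0$ and for almost every $s>0$. Weak lower semicontinuity of the left-hand side gives \eqref{EI} for these $s$ and all $t\ge s$.
\end{proof}

\end{document}
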